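# Sharp nonuniform Berry–Esseen bounds for many dependent t-statistics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider $d$ Student statistics computed from $n$ independent vectors whose coordinates have bounded third moments and correlations bounded away from $\pm1$. We prove that the Gaussian approximation to the tail of their maximum has relative error $O(x^3/\sqrt n)$ for $\sqrt{\log n}\le x\le cn^{1/6}$, uniformly in $d$. For $d\ge n$, the Kolmogorov error of the absolute maximum is $O(\log^{3/2}d/\sqrt n)$, and the error over all symmetric rectangles is $O(n^{-1/3}\log d)$. All three rates are optimal. The proof uses a lower-tail inequality from Leung and Shao's work on nonuniform bounds for Studentized U-statistics.

## 1. Introduction

Let $X_1,\dots,X_n$, $n\ge3$, be i.i.d. centered vectors in $\mathbb R^d$ with unit variances and correlation matrix $R$. Let $Z\sim N(0,R)$ and
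$$T_j=\frac{\sum_iX_{ij}}{(\sum_iX_{ij}^2)^{1/2}}\quad(0/0=0),\qquad \beta=\max_jE|X_{1j}|^3 .$$
The Student statistics are $\hat T_j=T_j\{(n-1)/(n-T_j^2)\}^{1/2}$. For fixed $\rho\in[0,1)$ we use two conditions.

* **(G2)** $|R_{jk}|\le\rho$ for all $j\ne k$.
* **(G3)** Every principal submatrix of $R$ of order at most 3 has smallest eigenvalue at least $1-\rho$.

Condition (G3) implies (G2). Both allow $R$ to be singular, and both allow all pairs of coordinates to be strongly correlated.

For $d=1$, Jing, Shao and Wang [8] proved that the normal approximation to $P(T_1>x)$ has relative error $O(\beta(1+x)^3/\sqrt n)$. We ask whether this accuracy survives for exponentially many dependent coordinates when only $\beta$ is bounded.

### Previous results

* Das [6] obtained the rate $\beta\log^{3/2}(dn)/\sqrt n$ over rectangles for i.i.d. coordinates.
* Chang, Takatsu, Urban and Kuchibhotla [2] obtained the rate $n^{-1/8}\log^{5/4}d$ for the absolute maximum, assuming $E\max_j|X_{1j}|^3$ is bounded. They raised the problem of reaching $n^{-1/2}$ up to logarithms.
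* Su and Zhao [12] assume bounded $\beta$ and the one-sided gap $R_{jk}\le\rho$. They show that approximation over all rectangles holds exactly when $\log d=o(n^{1/3})$. Their rates are $n^{-\gamma}\log^2(dn)$, where the supremum of admissible $\gamma$ is $\min\{1/6,(1-\rho)/(2\rho)\}$. Their two obstructions are nearly opposite coordinates and rare perturbations of a common component. Without a gap, $d=o(\sqrt n)$ is necessary.
* Qiu, Chen and Shao [11] proved that the tail ratio for the maximum tends to one under weak dependence, and conjectured this for every $R$. The conjecture is false, by examples of Wu and of Su and Zhao (see [12]). Under (G2), Wu, Yang, Zhou and Guo [13] bound the relative error for $x\ge1$ by a multiple of
$$x^3n^{-1/2}+xn^{-1/6}+n^{-1/7}+dx\,e^{-(1-\rho)x^2/(2+2\rho)}.$$
Their results for all $d$ need further restrictions on $R$.
* For ordinary sums of *bounded* vectors, the rate $\log^{3/2}d/\sqrt n$ is known for nondegenerate $R$ [1] and under (G2) [5].

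Relative approximations over rectangles, including for bounded observations, are also studied in [14]. We have consulted only part of that preprint. What we claim as new is the error rates below, not the convergence itself.

### New results

Rectangles are closed, possibly unbounded, and have nonempty interior. For $L\ge\log(dn)$ put
$$\xi_{ij}=\sqrt{L/n}\,X_{ij},\qquad \delta=\max_j\,nE\min(\xi_{1j}^2,|\xi_{1j}|^3).$$
Then $\delta\le\beta L^{3/2}/\sqrt n$. More generally, $\delta\le L^{q/2}n^{1-q/2}\max_jE|X_{1j}|^q$ for $2<q\le3$.

Fix $\eta>0$. A *large cube* is a set $[-b,b]^d$ or $(-\infty,b]^d$ with $b\ge\eta\sqrt L$.

**Theorem 1.** *Assume (G2). Put $\alpha=1$ if (G3) holds and $\alpha=2/3$ otherwise. There are $c,C>0$, depending only on $\rho$ and $\eta$, with the following property. Let $L\ge\log(dn)$ and $\delta\le c$. For a rectangle $A$ put $p=P(Z\in A)$ and $Q=1-p+e^{-L}$. Then*
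$$|P(T\in A)-p|\le CQ\times\begin{cases}\delta&\text{if $A$ is a large cube,}\\ \delta^\alpha&\text{if }A=-A,\\ \delta^\alpha+\delta p^{-C}&\text{for every }A.\end{cases}$$
*The same bounds hold for $\hat T$.*

The first consequence has the rate of [8], with no restriction on $d$.

**Corollary 2.** *Assume (G2). Let $x>0$ and $\bar x=\max(x,\sqrt{\log n})$, and suppose $\beta\bar x^3\le c\sqrt n$. For every $d\ge1$,*
$$\left|\frac{P(\max_j|T_j|>x)}{P(\max_j|Z_j|>x)}-1\right|\le\begin{cases}C\beta x^3/\sqrt n,&x\ge\sqrt{\log n},\\ C(\beta\bar x^3/\sqrt n)^\alpha,&x<\sqrt{\log n},\end{cases}$$
*where $c,C$ depend only on $\rho$. The first bound also holds for the one-sided maxima.*

**Corollary 3.** *Assume (G2), and put $\delta_n=\beta\log^{3/2}(dn)/\sqrt n$. Then*
$$\sup_{A=-A}|P(T\in A)-P(Z\in A)|\le C\delta_n^\alpha .$$
*If $d\ge n$, then also*
$$\sup_{x>0}\big|P(\max_j|T_j|\le x)-P(\max_j|Z_j|\le x)\big|\le C\delta_n .$$

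**Theorem 4 (optimality).** *Let $d=d_n\ge n$ and $\log d=o(n^{1/3})$. For all large $n$ there are laws, with $\beta$ bounded by an absolute constant, of each of the following kinds.*

*(a) $R=I$, and the error on some symmetric cube is at least $c\log^{3/2}d/\sqrt n$.*

*(b) (G2) holds with $\rho=3/4$, and the error on some symmetric rectangle is at least $c(\log^{3/2}d/\sqrt n)^{2/3}$.*

Thus, under (G2), the exponent of at most $1/6$ in [12] improves to $1/2$ for the absolute maximum and to $1/3$ for symmetric rectangles. For $d\ge n$, both these exponents and the powers of $\log d$ are exact.

Our gap is two-sided, and our bound for general rectangles depends on $p$. The lower bounds of [12] show that such restrictions cannot simply be dropped. We do not claim that the factors $\log n$ are needed when $\log d$ and $x^2$ are much smaller than $\log n$.

### Method

Leung and Shao [9] treat a scalar Studentized statistic in three steps:

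1. Discard the event that the Studentizer is small. Nonnegativity makes this event exponentially unlikely.
2. Censor the summands, so that exponential moments exist.
3. Carry an exponential weight through the error terms, including a concentration inequality. This makes the bound nonuniform.

Our proof uses their lower-tail inequality and resembles this scheme, with truncation in place of censoring and with *one weight for each face of the rectangle*. Each face then contributes an error proportional to its weight. A Gaussian shift argument shows that the weights sum to $O(Q)$ in expectation, however many faces there are.

Several other ingredients come from earlier work. The linearization of the denominator and the removal of large observations by Cauchy–Schwarz are as in [8]. Lindeberg replacement with Gibbs weights is from [3, 4]. Su and Zhao [12] use it with marginal moments, and they count nearly active faces by a different, entropic argument. Face integrals under a condition like (G3) appear in [7]. Smoothing by the Gaussian part of a Lindeberg hybrid is used in [10].

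## 2. Truncation and linearization

We write $\lesssim$ for inequality up to a constant depending only on $\rho,\eta$, and $\|\cdot\|$ for the maximum norm. For large cubes set $\alpha=1$. Put $H=1$ for large cubes and symmetric rectangles, and $H=p^{-C}$ otherwise. We must bound the error by a multiple of $(\delta^\alpha+\delta H)Q$.

Put $\ell=\sqrt L$ and
$$\bar\xi_{ij}=\xi_{ij}1\{|\xi_{ij}|\le1\},\qquad u_{ij}=\bar\xi_{ij}^2-L/n,\qquad\chi_{ij}=1\{|\xi_{ij}|>1\},$$
$$S_j=\sum_i\bar\xi_{ij},\qquad V_j^2=\sum_i\bar\xi_{ij}^2,\qquad U_j=V_j^2-L,\qquad K_j=\sum_i\chi_{ij}.$$
Since $nE\bar\xi_{ij}^2\ge L-\delta\ge L/2$, Jensen's inequality gives $\delta\ge(L/2)^{3/2}n^{-1/2}$. Hence
$$L^3/n\le8\delta^2,\qquad e^{-L/2}\le n^{-1/2}\lesssim\delta.\tag{1}$$
By taking $c$ small, we may assume that $n$, $L$ and $n/L$ are large. For $w=u_{ij}$ or $w=\chi_{ij}$,
$$|w|\le1,\qquad|Ew|+E|w|^{3/2}\lesssim\delta/n.\tag{2}$$

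We use signed indices. Every $z\in\mathbb R^d$ is extended by $z_{-j}=-z_j$, and the definitions above apply to negative $j$ too. Then $R_{jk}=EZ_jZ_k\le\rho$ for all distinct signed $j,k$. Write
$$A=\{z:z_j\le b_j\text{ for }j\in\mathcal I\},\qquad\mathcal I\subset\{\pm1,\dots,\pm d\},$$
where $b_j+b_{-j}>0$ whenever $\pm j\in\mathcal I$.

The sum of the $K_j$ discarded terms is at most $\sqrt{K_j}$ times their Euclidean norm. A second use of Cauchy–Schwarz gives, when $V_j>0$,
$$(T_j^+)^2\le(S_j^+/V_j)^2+K_j.\tag{3}$$

Let $\Omega_0$ be the event that $|U_j|\le L/2$, $|S_j|\le5L$ and $K_j\le L$ for all $j$. The lower-tail inequality [9, Lemma 4.3], with degree 1 and moment order $3/2$, states that i.i.d. variables $h_i\ge0$ satisfy
$$P\Big(\frac1n\sum_ih_i\le a\Big)\le\exp\Big\{-\frac{n(Eh_1-a)^3}{3(Eh_1^{3/2})^2}\Big\},\qquad0<a\le Eh_1.$$
Taking $h_i=\bar\xi_{ij}^2$ gives $P(U_j<-L/2)\le e^{-L^3/(192\delta^2)}\le e^{-4L}$. Also $Ee^{8U_j}+Ee^{4K_j}\lesssim1$ by (2), and $Ee^{\pm S_j}\le e^{L+1}$. Markov's inequality and a union bound yield
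$$P(\Omega_0^c)+P(\|Z\|>9\ell)\lesssim e^{-3L}\lesssim\delta e^{-L}.\tag{4}$$

On $\Omega_0$, (3) gives $T_j^2\le51L$, so $\|T\|,\|\hat T\|\le9\ell$. If some $b_j<-9\ell$, the theorem follows from (4). By (4) we may also delete the faces with $b_j>9\ell$, which only increases $p$. **From now on, $\mathcal I\ne\emptyset$ and $|b_j|\le9\ell$.**

Define vectors in $\mathbb R^{\mathcal I}$ by
$$y_{ij}=\bar\xi_{ij}-\frac{b_j}{2\ell}u_{ij},\qquad Y=\sum_iy_i-\ell b.$$
Then
$$S_j-b_jV_j=Y_j+\Delta_j,\qquad\Delta_j=\frac{b_j(V_j-\ell)^2}{2\ell},\qquad|\Delta_j|\le\min(U_j^2,3|U_j|)\text{ on }\Omega_0.\tag{5}$$
The definition of $\delta$, (2) and Hölder's inequality give
$$\|y_i\|\le6,\qquad|Ey_{ij}|+|Ey_{ij}y_{ik}-LR_{jk}/n|+E|y_{ij}|^3\lesssim\delta/n.\tag{6}$$

Let $\gamma_i$ be copies of $\sqrt{L/n}\,Z$ and let $G\sim N(0,I_d)$, independent of each other and of the data. By (1), for each fixed $a$,
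$$Ee^{a\|\gamma_i\|}\lesssim1,\qquad E|\gamma_{ij}|^3e^{a\|\gamma_i\|}\lesssim\delta/n.\tag{7}$$

## 3. Gaussian weights

Let $M(y)=\max_{j\in\mathcal I}y_j$ and $M_+=\max(M,0)$. For $s\in[L/2,L]$ put $Y^{(s)}=\sqrt sZ-\ell b$. Then $p=P(M(Y^{(L)})\le0)$. Adding an independent centered Gaussian vector keeps a positive coordinate positive with probability at least $1/2$. Therefore $P(M(Y^{(s)})>0)\le2Q$.

Let $R_j$ denote the $j$th column of $R$. Suppose $t_j\ge0$, $a_j>t_j/(1-\rho)$ and $f\ge0$. Then
$$\sum_jE\Big[1\{M_+(Y^{(s)})-Y^{(s)}_j\le t_j\}\,e^{-a_jZ_j/\sqrt s-a_j^2/(2s)}f(Y^{(s)}+a_jR_j)\Big]\le E\big[f(Y^{(s)});\,M(Y^{(s)})>0\big].\tag{8}$$
Indeed, under the exponential change of measure, the shifted vector has the original law of $Y^{(s)}$. On the indicated event, its $j$th coordinate exceeds $M_++\rho a_j$, so it is positive and is the unique maximum. The events "$j$ is the unique maximizer" are disjoint, and (8) follows.

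Put $N_\theta(y)=\sum_je^{\theta(y_j-M_+(y))}$.

**Lemma 5.** *There is $C_0=C_0(\rho)$ with the following property. If $0<f\le(2d)^6$, $\log f$ is $\lambda$-Lipschitz for $\|\cdot\|$, and $\theta\ge C_0(1+\lambda)$, then*
$$E(fN_\theta)(Y^{(s)})\lesssim E[f(Y^{(s)});M(Y^{(s)})>0]+e^{-L}.$$

*Proof.* Let $D_j=M_+(Y^{(s)})-Y_j^{(s)}$. The event $\|Z\|>5\ell$ and the terms with $D_j>L$ contribute at most $(2d)^8e^{-12L}+(2d)^7e^{-\theta L}\lesssim e^{-L}$.

Split the remaining terms according to the integer $r\ge1$ with $r-1\le\theta D_j<r$. Put $t=r/\theta$ and $a=2t/(1-\rho)$. Here $a\lesssim L$, so $aZ_j/\sqrt s+a^2/(2s)\le Ca$. For $C_0$ large, $(C+\lambda)a\le r/2$. Thus $f(Y^{(s)})e^{-\theta D_j}$ is at most $e^{1-r/2}$ times the $j$th integrand in (8). Sum over $j$ and then over $r$. ∎

Large observations require a second family of weights:
$$g_j(y)=\big(e^{\kappa b_j^+y_j/\ell}+e^{-\kappa(b_j^+)^2}\big)e^{-10\kappa M_+(y)}\le2.$$

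**Lemma 6.** *For a sufficiently large constant $\kappa$, $\sum_jEg_j(Y^{(L)})\lesssim HQ$.*

*Proof.* Evaluate all functions at $Y^{(L)}=\ell(Z-b)$. For a fixed $j$ write
$$\bar b=b_j^+,\qquad\mu=M_+/\ell,\qquad\omega=(\bar b-Z_j^+)^+,\qquad D=\mu+b_j-Z_j\ge0.$$
Since $Z_j\le\bar b+\mu$ and $\bar b\mu\le9M_+$,
$$g_j\le2e^{-\kappa(\bar b\omega+M_+)}.$$
The event $M_+>L$ contributes $O(e^{-L})$ in total. Off this event, $\mu^2\le M_+$.

For $\nu\ge0$ let $\mathcal E_j=\{Z_j\ge-\nu-\bar b-\mu\}$. If $Z_j\ge0$, then $D\le\mu+\omega$. If $Z_j<0$ and $\mathcal E_j$ holds, then $\omega=\bar b$ and $D\le2\mu+2\bar b+\nu$.

Split according to $r=\lfloor(1+\bar b)D\rfloor+1$, and put $t_j=\ell r/(1+\bar b)$ and $a_j=2t_j/(1-\rho)$. In both cases, using $\omega\le\bar b$,
$$r+\frac{a_jZ_j}\ell+\frac{a_j^2}{2L}\le C\Big(D+\frac1{1+\bar b}\Big)(1+\bar b+\mu+D)\le C'(1+\nu^2+\bar b\omega+M_+),$$
where $C'$ depends only on $\rho$. Take $\kappa\ge C'$. Apply (8) with $f=1$ for each $r$, and sum the factors $e^{-r}$. This gives
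$$\sum_jE[g_j;\mathcal E_j]\lesssim e^{C'\nu^2}Q.$$

On $\mathcal E_j^c$ we have $g_j\le2e^{-\kappa\bar b^2}$. There are three cases.

* If $A=-A$, take $\nu=0$. Then $\mathcal E_j^c$ is empty, because $-Z_j-b_j\le\mu$.
* If $A$ is a large cube, take $\nu=0$ and $\kappa\ge2/\eta^2$. The complements contribute at most $4de^{-2L}\lesssim Q$.
* In general, take $\nu^2=2\log(2/p)$. Then $P(\mathcal E_j^c)\le p/2\le P(M\le0,\mathcal E_j)$. Since $g_j\ge e^{-\kappa\bar b^2}$ on $\{M\le0\}$, we get $E[g_j;\mathcal E_j^c]\le2E[g_j;\mathcal E_j]$. ∎

Fix $\kappa$. The function $N_\theta$ decreases in $\theta$, and $\log N_\theta$ is $2\theta$-Lipschitz. Apply Lemma 5 successively to $f=1,\ N_{\theta_1},\ N_{\theta_1}N_{\theta_2},\dots$ with suitable constants $\theta_1<\dots<\theta_6$. Apply it also to $f=\sum_jg_j$. We obtain a constant $\theta\ge10\kappa$, **fixed from now on**, such that $N=N_\theta$ satisfies
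$$EN^r(Y^{(s)})\lesssim Q\quad(1\le r\le6),\qquad E\Big[(1+N)\sum_jg_j\Big](Y^{(L)})\lesssim HQ.\tag{9}$$

## 4. Weights for non-Gaussian sums

A *weight* is a function $h(y)=e^{\langle c,y\rangle-\lambda M_+(y)}$ with $\|c\|_1\le3\theta$ and $0\le\lambda\le3\theta$. Put $h^*=h(1+N)^{\lambda/\theta}$.

The functions $h_j(y)=e^{\theta(y_j-M_+(y))}$ and $h_J=\prod_{j\in J}h_j$, $|J|\le3$, are weights. Each $g_j$ is a positive combination of two weights with $\lambda\le\theta$. By (9),
$$m_J(s):=Eh_J^*(Y^{(s)})\quad\text{satisfies}\quad\sum_{1\le|J|\le3}m_J(s)\lesssim Q.\tag{10}$$

A *hybrid* is a vector $Y^\circ=\sum_{i\in I}z_i-\ell b$, where $|I|\ge n/2$ and each $z_i$ is either $y_i$ or $\gamma_i$.

**Lemma 7 (transfer).** *Let $h$ be a weight, $Y^\circ$ a hybrid, and $s=L|I|/n$. Let $W$ be $\sum_{i\in I'}u_{ij}$ or $\sum_{i\in I'}\chi_{ij}$, where $I'\subset\{i\in I:z_i=y_i\}$. For each fixed $a$,*
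$$Eh(Y^\circ)\lesssim Eh^*(Y^{(s)}),\qquad E\big[h(Y^\circ)(\cosh(aW)-1)\big]\lesssim\delta\,Eh^*(Y^{(s)}).$$

*Proof.* Put
$$\Psi(y)=\frac{1+\sum_ke^{\theta y_k}}{1+\sum_ke^{2\theta y_k}},\qquad\tilde h(y)=e^{\langle c,y\rangle}\Psi(y)^{\lambda/\theta},\qquad\psi(y,w)=\tilde h(y)e^w.$$
Since $e^{-\theta M_+}\le\Psi\le e^{-\theta M_+}(1+N)$, we have $h\le\tilde h\le h^*$. It suffices to prove
$$E\psi(Y^\circ,\pm aW)=(1+O(\delta))\,E\tilde h(Y^{(s)}).\tag{11}$$
The case $a=0$ then gives the first claim. Averaging the two signs and subtracting the case $a=0$ gives the second.

The function $\log\psi$ is a linear function plus bounded multiples of two functions $\log(1+\sum_ke^{\theta'y_k})$. The derivatives of the latter in a direction $z$ are cumulants of $\theta'z_k$ under the Gibbs probabilities, with value 0 assigned to the term 1. Along a segment with increment $z$, these probabilities and $\psi$ change by factors of at most $e^{C\|z\|}$.

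By Hölder's inequality, each point $\omega$ therefore has a probability vector $\pi(\omega)$, not depending on $z$, such that
$$\Big|\frac{d^3}{d\tau^3}\psi(\omega+\tau z)\Big|\lesssim\psi(\omega)e^{C\|z\|}\sum_k\pi_k(\omega)|z_k|^3,\qquad0\le\tau\le1.$$
Also, the absolute values of all first and second partial derivatives at $\omega$ sum to $O(\psi(\omega))$.

Let $w_i$ be the $i$th summand of $\pm aW$, with $w_i=0$ for $i\notin I'$. By (2), (6) and Hölder's inequality, the first two moments of $(y_i,w_i)$ and $(\gamma_i,0)$ agree entrywise up to $O(\delta/n)$. Taylor's formula, (6) and (7) give
$$E\psi(\omega+(y_i,w_i))-E\psi(\omega+(\gamma_i,0))=O(\delta/n)\,\psi(\omega).$$
The second expectation is at least $\psi(\omega)Ee^{-C\|\gamma_i\|}\gtrsim\psi(\omega)$. So the ratio of the two expectations is $1+O(\delta/n)$, uniformly in $\omega$. Replacing the summands one at a time proves (11). ∎

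A *block* is a sum $B$ of $\lceil n/L\rceil$ of the vectors $y_i$.

**Lemma 8 (weighted concentration).** *For every weight $h$, point $y$, index $j$, and all $v\in[0,1]$, $u\in\mathbb R$, $t\ge0$,*
$$Eh(y+\sqrt vG)\lesssim h(y),\qquad E\big[h(y+B)1\{|B_j-u|\le t\}\big]\lesssim(t+\delta)h(y).$$

*Proof.* If $M(y)>0$, let $k$ be a maximizer and put $c'=c-\lambda e_k$. Otherwise put $c'=c$. Then $h(y+z)\le h(y)e^{\langle c',z\rangle}$ for every $z$. Since $\|c'\|_1\le6\theta$, the first claim follows.

By (6), $Ee^{\langle c',y_i\rangle}\le1+CL/n$, so $Ee^{\langle c',B\rangle}\lesssim1$. Tilt the law by $e^{\langle c',B\rangle}$. The summands remain independent, and each has a density between two positive constants with respect to its original law. Under the tilted law, $B_j$ therefore has variance $\gtrsim1$, and the third absolute central moments of its summands total $O(\delta)$. The classical Berry–Esseen theorem bounds the tilted probability of $|B_j-u|\le t$ by $C(t+\delta)$. ∎

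## 5. Removing the Studentization

We use the following observation.

**(O)** If exactly one of $M(y)\le0$ and $M(y')\le0$ holds, there is $j$ such that exactly one of $y_j\le0$ and $y_j'\le0$ holds, and $M_+(y)=y_j^+$. For this $j$, $h_j(y)\ge e^{-\theta|y_j|}$.

To see this, take a maximizer of whichever vector has a positive maximum.

**Proposition 9.** $|P(T\in A)-P(M(Y)\le0)|\lesssim\delta HQ$.

*Proof.* By (4) we may work on $\Omega_0$. Suppose exactly one of the two events occurs. Apply (O) to $y=Y$ and $y'=T-b$. The resulting index $j$ falls into one of four cases. We bound the probability of each case for fixed $j$.

*Case 1: $K_j=0$ and $|U_j|>1$.* Here $T_j-b_j$ has the sign of $Y_j+\Delta_j$, so $|Y_j|\le|\Delta_j|\le3|U_j|$ by (5). Hence $h_j(Y)(\cosh(3\theta U_j)-1)\gtrsim1$. By Lemma 7, the probability is $\lesssim\delta m_j(L)$.

*Case 2: $K_j=0$ and $|U_j|\le1$.* Now $|Y_j|\le U_j^2$ and $h_j(Y)\gtrsim1$. Split the sample into two halves. For one of the two half-sample sums $W$ of the $u_{ij}$, we have $|Y_j|\le4W^2$. For each choice of half, take a block $B$ in the other half and condition on the observations outside it. Lemmas 8 and 7 bound the probability by a multiple of
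$$E[h_j(Y-B)(W^2+\delta)]\lesssim\delta m_j(s),\qquad s=L(1-\lceil n/L\rceil/n).$$

*Case 3: $K_j\ge1$ and $Y_j>0$.* Then $h_j(Y)=1$, so $h_j(Y)(\cosh K_j-1)\gtrsim1$. The probability is $\lesssim\delta m_j(L)$.

*Case 4: $K_j\ge1$, $M(Y)\le0$ and $T_j>b_j$.* We claim that
$$g_j(Y)\ge e^{-2\kappa K_j-27\kappa|U_j|}.$$
If $K_j\ge(b_j^+)^2$, the second term of $g_j$ gives this. Otherwise $b_j>0$, and (3) gives $S_j/V_j\ge(b_j^2-K_j)^{1/2}\ge b_j-K_j/b_j$. By (5) and $V_j\le2\ell$,
$$b_jY_j/\ell\ge-2K_j-27|U_j|,$$
so the first term of $g_j$ gives the claim.

Since $\max(K_j,|U_j|)\ge1$, the claim implies
$$g_j(Y)\{\cosh(29\kappa K_j)+\cosh(29\kappa U_j)-2\}\gtrsim1.$$
By Lemma 7, the probability is $\lesssim\delta E[(1+N)g_j](Y^{(L)})$.

Summing over $j$ with (9) and (10) finishes the proof. ∎

Next apply (O) to $Y$ and $Y+\sqrt vG$, with $v\le1$. The resulting index satisfies $|Y_j|\le\sqrt v|G_j|$. Condition on $G$ and use Lemmas 8 and 7:
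$$|P(M(Y+\sqrt vG)\le0)-P(M(Y)\le0)|\le\sum_jE\big[e^{\theta|G_j|}h_j(Y);\,|Y_j|\le\sqrt v|G_j|\big]\lesssim(\sqrt v+\delta)Q.\tag{12}$$

## 6. Normal approximation of the linearized statistic

### Derivatives of Gaussian rectangle probabilities

Let $\zeta\sim N(0,\Gamma)$, where $\Gamma=sR+vI_d$, $s\ge0$ and $0<v\le1$. Put $\sigma^2=s+v$ and $\varepsilon=\min(\sigma,1)$. The function $F(w)=P(M(w+\zeta)\le0)$ is smooth on the convex set
$$\mathcal D=\{w\in\mathbb R^{\mathcal I}:w_j+w_{-j}<0\text{ whenever }\pm j\in\mathcal I\},$$
because there it is the integral of a Gaussian density over a nondegenerate box.

Below, $J$ ranges over subsets of $\mathcal I$ of size 1, 2 or 3 containing no pair $\pm j$. Fix a constant $\lambda_0\in(0,1-\rho]$. Call $J$ *regular* if $\lambda_{\min}(R_J)\ge\lambda_0$. Sets of size at most 2 are always regular. Put $\Lambda_J=1$ for regular $J$ and $\Lambda_J=\varepsilon/\sqrt v$ otherwise. Let
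$$E_J=\{y:M(y)\le3,\ |y_j|\le3\varepsilon\text{ for }j\in J\}.$$

**Lemma 10.** *Let $w\in\mathcal D$ and $1\le r\le3$. The $r$th derivative of $F$ at $w$ in direction $z$ is a sum, over $|J|\le r$, of homogeneous polynomials of degree $r$ in $z_J$. The coefficients of the $J$th polynomial are $O(\varepsilon^{-r}\Lambda_JP(w+\zeta\in E_J))$.*

*Proof.* Let $F_J(w)$ be the integral of the density of $\zeta$ over the face $\{\zeta_J=-w_J\}$ of the box, and let $F_\emptyset=F$. Write $F_J$ as the density of $\zeta_J$ at $-w_J$ times a conditional probability. Differentiating gives, for $|J|\le2$,
$$\partial_zF_J=-(z_J^\top\Gamma_J^{-1}w_J)F_J-\sum_{k\in\mathcal I:\ \pm k\notin J}(z_k-\Gamma_{kJ}\Gamma_J^{-1}z_J)F_{J\cup\{k\}}.$$
By (G2), the entries of $\Gamma_J^{-1}$ are $O(\sigma^{-2})$ and those of $\Gamma_{kJ}\Gamma_J^{-1}$ are $O(1)$. Iterating gives the stated form, with coefficients bounded by a multiple of
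$$(\sigma^{-1}+\|w_J\|\sigma^{-2})^{r-|J|}F_J\le\varepsilon^{|J|-r}(1+\varepsilon\|w_J\|\sigma^{-2})^{r-|J|}F_J.\tag{13}$$

To bound $F_J$, we thicken the face. Take vectors $t^j\in\mathbb R^d$, $j\in J$, with $\|t^j\|\le\varepsilon$ and $(t^j)^\top\Gamma^{-1}t^j\le1$. For $\zeta^0$ in the face and $u\in[-1,1]^J$, the point $w+\zeta^0+\sum_ju_jt^j$ lies in $E_J$. This parametrization has Jacobian $\mathcal J=|\det(t^j_k)_{j,k\in J}|$, and it is injective if $\mathcal J>0$. The Gaussian density at $\zeta^0+\sum_ju_jt^j$ is at least
$$\exp\Big\{-\frac92-\sum_ju_j(t^j)^\top\Gamma^{-1}\zeta^0\Big\}$$
times its value at $\zeta^0$. We shall use $\int_{-1}^1e^{-au}du\ge2(1+a^2/6)$.

For regular $J$, take $t^j=\varepsilon\sigma^{-2}\operatorname{Cov}(\zeta,\zeta_j)$. Then $\mathcal J\gtrsim\varepsilon^{|J|}$ and $(t^j)^\top\Gamma^{-1}\zeta^0=-\varepsilon w_j/\sigma^2$. Integration yields
$$P(w+\zeta\in E_J)\gtrsim\varepsilon^{|J|}(1+\varepsilon\|w_J\|\sigma^{-2})^2F_J.$$

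For an irregular triple, keep two of these vectors. Replace the third by $\sqrt v$ times the corresponding coordinate vector, which is allowed because $\Gamma\succeq vI$. Then $\mathcal J\gtrsim\varepsilon^2\sqrt v$, so $P(w+\zeta\in E_J)\gtrsim\varepsilon^2\sqrt v\,F_J$. In this case $r=|J|=3$.

Substituting these bounds into (13) proves the lemma. ∎

### The replacement argument

**Proposition 11.** $|P(M(Y)\le0)-p|\lesssim\delta^\alpha Q$.

*Proof.* For $t\in[0,1]$ define
$$v(t)=\begin{cases}\delta^2,&\alpha=1,\\ \delta^{2/3}(t+\delta)^{3/4},&\alpha=2/3.\end{cases}$$
In both cases $\delta^2\le v\le1$, $0\le v'\le1$, $\sqrt{v(0)}\le\delta^\alpha$ and $v(1)\le2\delta^\alpha$.

Put $t_k=1-k/n$ and $v_k=v(t_k)$. Let $F_k,\zeta_k,\varepsilon_k$ be the objects above for $\Gamma=Lt_kR+v_kI$. Set
$$W_k=\sum_{i\le k}y_i-\ell b,\qquad P_k=EF_k(W_k).$$

*Step 1: the endpoints.* By (12), $|P_n-P(M(Y)\le0)|\lesssim\delta^\alpha Q$.

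By the heat equation, the $v$-derivative of $P(M(Y^{(L)}+\sqrt vG)\le0)$ is half the sum of the second derivatives along the $d$ coordinate directions. Apply Lemma 10 with $\varepsilon=1$. Each $J$ contributes to at most two directions, and $1_{E_J}\lesssim h_J$. By Lemma 8 and (10), the $v$-derivative is $O(Q)$. Hence $|P_0-p|\lesssim\delta^\alpha Q$.

*Step 2: boundary probabilities.* Put $\bar\Lambda_k=1$ if $\alpha=1$, and $\bar\Lambda_k=\varepsilon_k/\sqrt{v_k}\ge1$ otherwise. We claim that for each $k$ there are numbers $\mu_J\ge0$, with $\sum_J\mu_J\lesssim Q$, such that for every deterministic $z$,
$$\Lambda_JP(W_{k-1}+\zeta_k+z\in E_J)\lesssim\bar\Lambda_k\varepsilon_ke^{C\|z\|}\mu_J.\tag{14}$$

The vector $\tilde Y=W_{k-1}+\zeta_k$ has the law of a hybrid with $n-1$ summands plus $\sqrt{v_k}G$. For any $j\in J$,
$$1\{\tilde Y+z\in E_J\}\lesssim e^{C\|z\|}h_J(\tilde Y)\,1\{|\tilde Y_j+z_j|\le3\varepsilon_k\}.$$
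If $\varepsilon_k=1$, drop the last indicator. If $\varepsilon_k<1$, then $n-k<n/L$, so $W_{k-1}$ contains a block. Removing that block by Lemma 8 gains a factor $3\varepsilon_k+\delta\lesssim\varepsilon_k$. In both cases, remove $G$ by Lemma 8 and apply Lemma 7. This gives
$$P(\tilde Y+z\in E_J)\lesssim\varepsilon_ke^{C\|z\|}m_J(s),$$
with $s$ depending only on $k$.

This proves (14) when $\alpha=2/3$, and it proves (14) for all regular $J$. Except for large cubes we take $\lambda_0=1-\rho$, so under (G3) every $J$ is regular.

It remains to treat irregular triples for large cubes. Three distinct points on a sphere are not collinear. By compactness and (G2), there is $c_1=c_1(\rho)>0$ such that
$$c^\top R_Jc+\Big(\sum_{j\in J}c_j\Big)^2\ge2c_1^2\quad\text{for all unit vectors }c\in\mathbb R^J.$$
Put $a=6/(c_1\eta)$ and $\lambda_0=\min(1-\rho,c_1^2,a^{-2})$. An irregular $J$ then admits a unit vector $c$ with $c^\top R_Jc<\lambda_0$ and $\sum_jc_j\ge c_1$.

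All thresholds are equal and at least $\eta\ell$. So $\tilde Y+z\in E_J$ implies
$$\langle c,(\tilde Y+\ell b)_J\rangle\ge c_1\eta L-9-3\|z\|.$$
By (6) and (7), $E\exp\{a\langle c,(\tilde Y+\ell b)_J\rangle\}\lesssim e^{a^2\lambda_0L/2}\le e^{L/2}$. The event therefore has probability $\lesssim e^{C\|z\|-5L}$. Since $\Lambda_J=\varepsilon_k/\delta\lesssim\varepsilon_ke^{L/2}$, we may take $\mu_J=e^{-4L}$. These numbers sum to $O(e^{-L})$, which proves (14).

*Step 3: one replacement.* Let $\gamma_k'\sim N(0,(L/n)R+(v_{k-1}-v_k)I)$ be independent of everything else. It satisfies (7), since $v_{k-1}-v_k\le1/n$. We have
$$P_k-P_{k-1}=E[F_k(W_{k-1}+y_k)-F_k(W_{k-1}+\gamma_k')].$$
Both segments lie in $\mathcal D$, because $\gamma'_{k,j}+\gamma'_{k,-j}=0$ and, for every $k$,
$$W_{k,j}+W_{k,-j}=-(b_j+b_{-j})\Big(\ell+\frac1{2\ell}\sum_{i\le k}u_{ij}\Big)<0.$$

Expand both terms to second order at $W_{k-1}$, with integral remainder. By (6), the first moments of the increments differ by $O(\delta/n)$, and the second moments differ by $O(\delta/n+v_{k-1}-v_k)$.

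For each remainder, condition on the increment $z$. Lemma 10 and (14) bound it by a multiple of
$$\bar\Lambda_k\varepsilon_k^{-2}\sum_J\mu_J\,e^{C\|z\|}\|z_J\|^3.$$
The $\mu_J$ do not depend on $z$ and $|J|\le3$, so the marginal bounds (6) and (7) control its expectation. Using Lemma 10 and (14) also for the first two orders, we obtain
$$|P_k-P_{k-1}|\lesssim Q\Big(\frac{v_{k-1}-v_k}{\varepsilon_k}+\frac{\bar\Lambda_k\delta}{n\varepsilon_k^2}\Big).\tag{15}$$

*Step 4: summation.* For $k=n$ we have $\bar\Lambda_n=1$ and $\varepsilon_n\ge\delta$. The bracket in (15) is then at most $2/(n\delta)\lesssim\delta$, by (1).

If $\alpha=1$, the other brackets sum to at most
$$\delta\sum_{r=1}^{n-1}\Big(\frac1n+\frac1{Lr}\Big)\lesssim\delta,$$
because $L\ge\log n$.

If $\alpha=2/3$, then for $k<n$,
$$\varepsilon_k\ge t_k^{1/2},\qquad v_k\ge\delta^{2/3}t_k^{3/4},\qquad v_{k-1}-v_k\le\delta^{2/3}t_k^{-1/4}/n.$$
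The $k$th bracket is therefore at most $2\delta^{2/3}t_k^{-7/8}/n$, and these sum to $O(\delta^{2/3})$. Together with Step 1, this proves the proposition. ∎

## 7. Proofs of the upper bounds

**Proof of Theorem 1.** Propositions 9 and 11 give the result for $T$.

For $\hat T$, the reduction to $|b_j|\le9\ell$ in Section 2 still applies. Then $\{\hat T\in A\}=\{T\in A'\}$, where $A'$ has thresholds
$$b_j'=b_j\{n/(n-1+b_j^2)\}^{1/2}.$$
This map preserves symmetry, and it preserves large cubes after halving $\eta$. Also $\ell|b_j'-b_j|\lesssim L^2/n\lesssim\delta$.

Apply Lemma 10 with $r=1$ and $s=L$, use (10) as in Step 1, and let $v\downarrow0$. This gives $|P(Z\in A')-p|\lesssim\delta Q$. Now apply the result for $T$ to $A'$. For the third bound, either $p\lesssim\delta$, in which case that bound is trivial, or $P(Z\in A')\ge p/2$. ∎

**Proof of Corollary 2.** Let $d_0=\lceil e^{K\bar x^2}\rceil$, where $K=K(\rho)$ is large.

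Suppose $d\le d_0$. Apply Theorem 1 with $L=(K+2)\bar x^2$ and $\eta=(K+2)^{-1/2}$. The cube is large when $x=\bar x$. Since $1-p\ge\Phi(-x)\gtrsim e^{-L}$, we have $Q\lesssim1-p$, and the claim follows.

Suppose $d>d_0$. Slepian's inequality, applied against the equicorrelated vector with correlation $\rho$, gives
$$P\Big(\max_{j\le d_0}Z_j\le x\Big)\le\Phi(-\bar x)+\Phi\big(2\bar x/\sqrt{1-\rho}\big)^{d_0}\le2n^{-1/2}.$$
Apply the first case to the first $d_0$ coordinates. By monotonicity, both tail probabilities in dimension $d$ are within the stated error of 1. ∎

**Proof of Corollary 3.** Take $L=\log(dn)$. We may assume $\delta_n\le c$. The first claim is then Theorem 1.

For the second claim, Theorem 1 covers $x\ge\eta\ell$. By monotonicity it suffices to show $P(\|Z\|\le\eta\ell)\le n^{-1/2}$ for a suitable $\eta$.

Apply (8) to the cube $[-x,x]^d$, with $s=L$, $f=1$, $t_j=2\ell x$ and $a_j=2t_j/(1-\rho)$. Restricting to $\|Z\|\le x$ gives
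$$P(\|Z\|\le x)\le e^{C_1x^2}/d,\qquad C_1=C_1(\rho).$$
Since $L\le2\log d$, the choice $\eta^2=1/(4C_1)$ makes this at most $d^{-1/2}\le n^{-1/2}$ at $x=\eta\ell$. ∎

## 8. Proof of Theorem 4

Consider a standard normal sample of size $k\in\{n-1,n\}$. Its self-normalized sum $T^\circ$ is independent of its Euclidean norm and has density proportional to $(1-u^2/k)_+^{(k-3)/2}$. Expanding this density shows that, for $0\le u\le n^{1/5}$,
$$\text{the density and the tail of $T^\circ$ at $u$ equal the normal ones times }1+O((1+u^4)/n).\tag{16}$$

**(a)** Define $b$ by $2d\Phi(-b)=1$, so that $b^2\sim2\log d$. Put $\tau=b^3/\sqrt n$, which tends to 0.

With probability $\tau/n$, let $X_i$ be $\sqrt n/b$ times a vector of independent random signs. Otherwise let $X_i\sim N(0,I_d)$. The coordinates are uncorrelated, their variances tend to 1, and their third absolute moments are at most 3. Rescaling to unit variance does not change $T$.

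Given the number $K$ of exceptional observations, the $T_j$ are i.i.d. Let $\pi_k=P(|T_1|>b\mid K=k)$. By (16), $d\pi_0=1+O(b^4/n)=1+o(\tau)$.

If $K=1$, then $T_1=(T^\circ+\epsilon r)/\sqrt{1+r^2}$. Here $\epsilon$ is a random sign, the variables $T^\circ,\epsilon,r$ are independent, and $br\to1$ in probability. Thus $T_1>b$ exactly when $T^\circ>u:=b\sqrt{1+r^2}-\epsilon r$.

We always have $u\ge\sqrt{b^2-1}$, and $b(u-b)\to\frac12-\epsilon$ in probability. By (16) and dominated convergence,
$$d\pi_1\to e^{-1/2}\cosh1<1.$$
Since $P(K=1)\sim\tau$ and $P(K\ge2)=O(\tau^2)$,
$$P(\|T\|\le b)-P(\|Z\|\le b)=\tau\big\{\exp(-e^{-1/2}\cosh1)-e^{-1}+o(1)\big\}.$$
This proves (a). As $P(\|Z\|>b)\to1-e^{-1}$, it also shows that the first rate in Corollary 2 is optimal.

**(b)** Put $m=\lfloor\sqrt d\rfloor$ and $\tau=n^{-1/6}$, and define $b$ by $2m\Phi(-b)=1$. Then $b^2\asymp\log d$ and $\tau b\to0$. We need an error of order $(\tau b)^2$.

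Let $g_1,\dots,g_m$ be independent standard normals. Independently, let $D$ equal $\pm1$ with probability $1/(2n)$ each, and 0 otherwise. One observation has the coordinates
$$g_j\quad(j\le m),\qquad\frac{(g_j+g_l)/\sqrt2+\tau\sqrt nD}{\sqrt{1+\tau^2}}\quad(j<l\le m),$$
padded to dimension $d$ with independent normals. Since $E|\tau\sqrt nD|^3=1$, the third moments are bounded. All off-diagonal correlations lie in $[0,3/4]$.

For an integer $k$ to be fixed, let
$$A_0=\{|z_j|\le b\text{ for }j\le m\},\qquad A=A_0\cap\{|z_{jl}|\le\sqrt2b+k\tau\text{ for }j<l\}.$$
By (16),
$$P(T\in A_0)-P(Z\in A_0)=O(b^4/n)=o(\tau^2b^2).\tag{17}$$

*The Gaussian vector.* We can write $\sqrt{1+\tau^2}Z_{jl}=(Z_j+Z_l)/\sqrt2+\tau G_0$, with an independent standard normal $G_0$. If $Z\in A_0\setminus A$, then $|G_0|>k$ and two of the $|Z_j|$ lie in $[b-\sqrt2\tau|G_0|,b]$. Since $\phi(b-u)\le\phi(b)e^{bu}$ and $m\phi(b)=O(b)$,
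$$P(Z\in A_0\setminus A)\le C(\tau b)^2E[G_0^2e^{3\tau b|G_0|};|G_0|>k]\le C'(\tau b)^2e^{-k^2/4},\tag{18}$$
with absolute constants.

*The self-normalized vector.* Consider two independent events.

* Exactly $k+2$ of the $D_i$ are nonzero, and all of them equal $+1$. The probability tends to $e^{-1}2^{-k-2}/(k+2)!$.
* $T\in A_0$, and $T_j,T_l\in[b-\tau,b]$ for some $j<l\le m$. By (16) and independence, the probability is at least $c(\tau b)^2$.

Outside an event of probability $O(1/n)$, every Gaussian column $g_j$ or $(g_j+g_l)/\sqrt2$ has entries $O(b)$ and squared norm $n(1+O(b/\sqrt n))$. This follows from normal and chi-square tail bounds, since $b^2\asymp\log d\ge\log n$.

When these column bounds and both events hold,
$$T_{jl}=\frac{T_j+T_l}{\sqrt2}+(k+2)\tau+O_k\Big(\frac{b^2}{\sqrt n}+b\tau^2\Big)\ge\sqrt2b+(k+2-\sqrt2-o(1))\tau,$$
so $T\notin A$. For large $n$, therefore,
$$P(T\in A_0\setminus A)\ge c'(\tau b)^2\,\frac{2^{-k}}{(k+2)!},$$
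with $c'>0$ absolute. Choose $k$ so large that this is at least twice the bound in (18). Together with (17), this proves (b). ∎
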